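\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{The Total Variation Distance of Hidden Markov Models:\\
Non-Strict Thresholds, Inapproximability, and Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total variation distance of labelled Markov chains (hidden Markov models). We prove three results:
(1)~for every rational $\tau\in(0,1)$ it is undecidable whether the distance is at least~$\tau$;
(2)~telling a distance near~$0$ from a distance near~$1$ is hard for NP and for $\mathrm{DSPACE}(\log^2 n/\log\log n)$;
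(3)~for chains that emit infinite words, the distance can be approximated in PSPACE.
Results (1) and~(3) solve open problems of Kiefer (ICALP 2018).
\end{abstract}

\section{Introduction}\label{sec-intro}

A \emph{labelled Markov chain (LMC)}, or \emph{hidden Markov model}, is a finite Markov chain whose transitions emit letters. An observer sees the letters but not the states. A \emph{finite-word} LMC stops with probability~$1$, whereas an \emph{infinite-word} LMC runs forever. In both cases an initial distribution induces a probability measure on words. The \emph{total variation distance} of two such measures, \emph{distance} for short, measures how well an observer of a single word can tell them apart. It also bounds the error made when a property is model checked in one chain in place of the other.

For example, let one chain emit only the letter~$a$, and let another emit in each step $b$ with probability $2^{-100}$ and $a$ otherwise. On infinite words their distance is~$1$. On prefixes of length~$t$ it is only $1-(1-2^{-100})^t$. So the distance can depend on words whose length is exponential in the description of the chains. Such words play a central role in this paper.

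Distance~$0$ is decidable in polynomial time~\cite{Sch61,Paz71}, and so is distance~$1$~\cite{CK14}. Computing and approximating the distance were shown NP-hard in~\cite{LP02,CMR07}. Chen and Kiefer~\cite{CK14} gave an approximation algorithm for infinite words, without a bound on its complexity. Kiefer~\cite{K18} proved that it is undecidable whether the distance \emph{strictly} exceeds a given threshold. He also proved that approximating it within an error given in binary is \#P-hard and, for finite words, in PSPACE. He asked whether the non-strict threshold problem is decidable (see also \cite[Remark~4.8]{CKMP}), and whether the PSPACE bound extends to infinite words.

Later work has concentrated on words of polynomial length. Exact computation is \#P-complete already for product distributions~\cite{BGM23}. On the other hand, there are fully polynomial approximation schemes for product distributions~\cite{FGJW23}, for finite-horizon Markov chains~\cite{FLL24}, and for mixtures of products and weighted automata on a fixed tree~\cite{BCFM26}. For acyclic LMCs, sampling achieves any inverse-polynomial additive error~\cite{K18}. Darwin and Kiefer~\cite{DK22} proved PSPACE-hardness for a different quantity, the probability that the likelihood exponent is~$-\infty$.

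We answer both of Kiefer's questions and give new lower bounds for approximation.
\begin{itemize}
\item The non-strict threshold problem is undecidable, for every fixed rational threshold in $(0,1)$ and over two letters (Theorem~\ref{thm-threshold}).
\item For LMCs with cycles, every nontrivial approximation of the distance is hard for NP and for $\mathrm{DSPACE}(\log^2 n/\log\log n)$ (Theorem~\ref{thm-gap}). So the algorithms for short words do not extend to general LMCs unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Moreover, an upper bound matching the \#P lower bound of~\cite{K18} would separate logarithmic space from PP.
\item For infinite words, the distances on prefixes converge geometrically, on an explicit singly exponential time scale (Theorem~\ref{thm-rate}). It follows that approximation is in PSPACE (Theorem~\ref{thm-pspace}).
\end{itemize}
We do not settle whether approximation is PSPACE-hard.

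\section{Preliminaries}\label{sec-prelim}

Vectors are row vectors, $|u|$ is the $L_1$-norm of a vector~$u$, and $\one$ is the all-$1$ vector. The Dirac distribution on a state~$q$ is~$\delta_q$.

A \emph{finite-word LMC} is a tuple $(Q,\Sigma,M,\eta)$. Here $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, $M(a)\in[0,1]^{Q\times Q}$ for $a\in\Sigma$, and $\eta\in[0,1]^Q$ satisfies $\eta^\top+\sum_a M(a)\one^\top=\one^\top$. From every state, some state~$q$ with $\eta(q)>0$ must be reachable. Put $M(a_1\cdots a_t):=M(a_1)\cdots M(a_t)$. An initial distribution~$\pi$ gives the word~$w$ the probability $\pi(w):=\pi M(w)\eta^\top$.

An \emph{infinite-word LMC} is a tuple $(Q,\Sigma,M)$ such that $\sum_a M(a)$ is stochastic. It induces a measure on~$\Sigma^\omega$, and in this case $\pi(w):=\pi M(w)\one^\top$ is the probability of the prefix~$w$. All input numbers are rationals written in binary.

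The \emph{distance} $d(\pi_1,\pi_2)$ is the supremum of $|\pi_1(W)-\pi_2(W)|$ over all events~$W$. For finite words we have
\[
 d(\pi_1,\pi_2)\ =\ \frac12\sum_w|\pi_1(w)-\pi_2(w)|\ =\ \sum_w\max\{0,\pi_1(w)-\pi_2(w)\}\,.
\]
For infinite words define $d_t(\pi_1,\pi_2):=\frac12\sum_{w\in\Sigma^t}|\pi_1(w)-\pi_2(w)|$. This sequence is nondecreasing and converges to $d(\pi_1,\pi_2)$ \cite[Theorem~7]{CK14}.

We use three routine conventions.
\begin{itemize}
\item We describe $\pi_1$ and~$\pi_2$ by separate chains and take the disjoint union.
\item We allow silent transitions in descriptions of finite-word LMCs. If $Z$ is their matrix, replacing $M(a)$ by $(I-Z)^{-1}M(a)$ and $\eta^\top$ by $(I-Z)^{-1}\eta^\top$ removes them in polynomial time.
\item Injective recoding of words preserves the distance. By giving all letters and an end marker binary codes of equal length, any finite-word instance becomes an instance over two letters. By then appending $0^\omega$ it becomes an infinite-word instance. So our lower bounds hold over two letters, for both kinds of LMCs.
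\end{itemize}

\section{The Threshold-Distance Problem}\label{sec-threshold}

\begin{theorem}\label{thm-threshold}
Fix a rational number $\tau\in(0,1)$. Given an LMC and initial distributions $\pi_1,\pi_2$, it is undecidable whether $d(\pi_1,\pi_2)\ge\tau$.
\end{theorem}

The range of thresholds is optimal, since the problem is trivial for $\tau=0$ and in~P for $\tau=1$~\cite{CK14}.

As in~\cite{K18}, we start from a probabilistic automaton and compare the distance with a computable rational number. The reduction in~\cite{K18} uses that $|x|\ge x$, so that a word with a negative value \emph{increases} the distance. We need such a word to \emph{decrease} the distance, although the distance is a sum of absolute values with positive coefficients. The following identity provides the change of sign.

\begin{lemma}\label{lem-reflect}
Let $N\ge1$ be an integer and let $x\in[-1,1]$ be a multiple of $1/N$. If $y$ is uniformly distributed on $\{\pm1/N,\pm2/N,\ldots,\pm N/N\}$, then
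\[
 \E\,|x-y|\ =\ \frac12\Big(x^2+1+\frac{1-|x|}{N}\Big)\,.
\]
\end{lemma}
\begin{proof}
For the integer $X:=Nx$ we have
\[
 \sum_{j=-N}^{N}|X-j|\ =\ \frac{(N+X)(N+X+1)}2+\frac{(N-X)(N-X+1)}2\ =\ X^2+N^2+N\,.
\]
Subtract the term for $j=0$, which is~$|X|$, and divide by~$2N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}]
A \emph{probabilistic automaton} $\A=(Q,\Sigma,M,\alpha,F)$ has a rational stochastic matrix $M(a)$ for each $a\in\Sigma$, a rational initial distribution~$\alpha$, and a set $F\subseteq Q$. It accepts~$w$ with probability $\Pr_\A(w):=\sum_{q\in F}(\alpha M(w))(q)$. It is undecidable whether $\Pr_\A(w)\le\frac12$ holds for all $w\in\Sigma^*$ (\cite[Theorem~6.17]{Paz71}; see also~\cite{Rote24}).

Let $k:=|\Sigma|$, and let $D\ge2$ be a common denominator of the entries of $\alpha$ and all $M(a)$. Define
\[
 x(w):=1-2\Pr\nolimits_\A(w)\,,\qquad N(w):=D^{|w|+1}\,,\qquad P(w):=\tfrac12\,(2k)^{-|w|}\,.
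\]
Then $x(w)\in[-1,1]$ is a multiple of $1/N(w)$, and $P$ is a distribution on~$\Sigma^*$.

We build two finite-word chains that emit words of the form
\[
 c_0\;a_1c_1\;\cdots\;a_nc_n\;\sigma\;o\,,\qquad\text{where } a_i\in\Sigma,\quad c_i\in\{0,\ldots,D-1\},\quad \sigma,o\in\{+1,-1\}\,.
\]
Digits and signs are fresh letters. Both chains produce everything before~$o$ in the same way. They emit~$c_0$. Then, repeatedly, with probability~$\frac12$ they emit a further pair $a_ic_i$, and otherwise they leave the loop and emit~$\sigma$. All these letters are chosen uniformly and independently. In particular, $w:=a_1\cdots a_n$ has distribution~$P$. The chains differ in how they choose~$o$.

The first chain runs $\A$ on~$w$ in its hidden state. It emits $o=-1$ if $\A$ ends in~$F$, and $o=+1$ otherwise. Given the earlier letters, $o$ has mean~$x(w)$.

The second chain uses a base-$D$ version of Rabin's two-state automaton~\cite{Rabin63}. It keeps a hidden bit~$h$, initially~$1$. On emitting a digit~$c$ it sets $h$ to~$1$ with probability $(c+h)/D$, and to~$0$ otherwise. Given the digits, the final value of~$h$ is~$1$ with probability
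\[
 v\ =\ \frac{1+c_0+c_1D+\cdots+c_nD^n}{D^{n+1}}\,.
\]
The chain emits $o=\sigma$ if $h=1$, and a uniform sign otherwise. Given the earlier letters, $o$ has mean $y:=\sigma v$. Given only~$w$, this number~$y$ is distributed as in Lemma~\ref{lem-reflect} with $N=N(w)$.

Two distributions on $\{+1,-1\}$ with means $x$ and~$y$ have distance $|x-y|/2$. By Lemma~\ref{lem-reflect}, the distance of the two chains is therefore
\[
 d_0\ =\ \frac14\sum_{w}P(w)\Big(x(w)^2+1+\frac{1-|x(w)|}{N(w)}\Big)\,.
\]
Let $\tau_0$ be the same sum with $x(w)$ in place of $|x(w)|$. Then $\tau_0\in[\frac14,\frac34]$ and
\begin{equation}\label{eq-defect}
 \tau_0-d_0\ =\ \frac14\sum_w P(w)\,\frac{|x(w)|-x(w)}{N(w)}\,.
\end{equation}
So $d_0\ge\tau_0$ holds if and only if $\Pr_\A(w)\le\frac12$ for all~$w$.

The number $\tau_0$ is rational and computable. Indeed, write $x(w)=\alpha M(w)\zeta^\top$ with $\zeta\in\{+1,-1\}^Q$. Summing geometric series gives $\sum_wP(w)/N(w)=1/(2D-1)$ and
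\begin{align*}
 \sum_wP(w)\,\frac{x(w)}{N(w)}\ &=\ \frac1{2D}\,\alpha\Big(I-\frac1{2kD}\sum_aM(a)\Big)^{-1}\zeta^\top\,,\\
 \sum_wP(w)\,x(w)^2\ &=\ \frac12\,(\alpha\otimes\alpha)\Big(I-\frac1{2k}\sum_aM(a)\otimes M(a)\Big)^{-1}(\zeta\otimes\zeta)^\top\,.
\end{align*}

It remains to move the threshold to~$\tau$. Put $\beta:=\min\{\tau,1-\tau\}$ and $\beta':=\tau-\beta\tau_0$. Then $\beta'\ge0$ and $\beta+\beta'\le1$. For $i\in\{1,2\}$ let $\pi_i$ run the $i$th chain with probability~$\beta$, emit only a fresh letter~$e_i$ with probability~$\beta'$, and emit the empty word otherwise. Then $d(\pi_1,\pi_2)=\beta d_0+\beta'=\tau-\beta(\tau_0-d_0)$, which is at least~$\tau$ if and only if $d_0\ge\tau_0$.
\end{proof}

By~\eqref{eq-defect}, the constructed distance never exceeds~$\tau$. So $d(\pi_1,\pi_2)=\tau$ is undecidable as well.

\section{Approximation}\label{sec-approx}

We first prove the lower bounds, and then the upper bound for infinite words.

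\subsection{Hardness}\label{sub-hardness}

\begin{theorem}\label{thm-gap}
Let $L$ be a language in $\mathrm{NP}$ or in $\mathrm{DSPACE}(\log^2n/\log\log n)$. Given a word~$u$ and a number $\ell\ge1$ in unary, one can compute in polynomial time a finite-word LMC and initial distributions $\pi_1,\pi_2$ such that
\[
 d(\pi_1,\pi_2)\ \ge\ 1-2^{-\ell}\quad\text{if }u\in L\,,\qquad\qquad d(\pi_1,\pi_2)\ \le\ 2^{-\ell}\quad\text{if }u\notin L\,.
\]
\end{theorem}

The \#P-hardness in~\cite{K18} needs an exponentially small error. Theorem~\ref{thm-gap} applies to every fixed additive error below~$\frac12$, and to every fixed relative error.

\begin{corollary}\label{cor-gap}
Fix $\varepsilon<\frac12$ and consider approximating the distance within~$\varepsilon$. If this is possible in randomized polynomial time, then $\mathrm{NP}\subseteq\mathrm{BPP}$. If it is possible in polynomial time with a \#P oracle, then $\mathrm{DSPACE}(\log^2n/\log\log n)\subseteq\mathrm{P^{\#P}}$ and $\mathrm{LOGSPACE}\ne\mathrm{PP}$.
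\end{corollary}
\begin{proof}
The two inclusions follow from Theorem~\ref{thm-gap}. If $\mathrm{LOGSPACE}=\mathrm{PP}$, then $\mathrm{P^{\#P}}=\mathrm{P^{PP}}=\mathrm{P}=\mathrm{LOGSPACE}$, and the second inclusion contradicts the space hierarchy theorem.
\end{proof}

Both cases of Theorem~\ref{thm-gap} come from one construction.

\begin{proposition}\label{prop-core}
Let a Boolean circuit for a function $f\colon\{0,1\}^s\to\{0,1\}^s$ be given, where $s\ge2$. Let numbers $k\ge0$, $\ell\ge1$ and $1\le m<2^s$ be given in unary. In time polynomial in $s^k$ and the input size, one can compute a finite-word LMC and $\pi_1,\pi_2$ with the following property. If the first bit of the iterate $f^{m^k}(x)$ is~$1$ for some~$x$, then $d(\pi_1,\pi_2)\ge1-2^{-\ell}$. Otherwise $d(\pi_1,\pi_2)\le2^{-\ell}$.
\end{proposition}

The point is that the size depends on $s^k$ and not on~$m^k$.

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
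For NP, take $k=0$, $m=1$ and $f(x)=(\psi(x),0,\ldots,0)$, where $\psi$ is an instance of SAT.

Now let a deterministic machine decide~$L$ in space $O(\log^2n/\log\log n)$, and let $n=|u|$. Its configurations on input~$u$ are encoded by $s_0=\Theta(\log^2n/\log\log n)$ bits, and it halts after fewer than $2^{s_0}$ steps. Let $f$ act on triples consisting of a flag bit, a clock of $s_0$~bits, and a configuration, so that $s=2s_0+1$. The function~$f$ increments the clock modulo~$2^{s_0}$ and executes one step, leaving halting or invalid configurations unchanged. However, when the clock wraps around, $f$ records in the flag whether the configuration is accepting, and resets the configuration to the initial one.

This function has a circuit of size polynomial in~$n$. From any starting point, after $2^{s_0+1}$ or more iterations, the flag is~$1$ if and only if $u\in L$. Apply Proposition~\ref{prop-core} with $m:=n$ and $k:=\lceil(s_0+1)/\log_2n\rceil$. Since $k=O(\log n/\log\log n)$, we have $s^k=n^{O(1)}$.
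\end{proof}

The rest of this subsection proves Proposition~\ref{prop-core}. We combine the recursion of Savitch~\cite{Sav70} with the technique of Meyer and Stockmeyer~\cite{MS72} of recognizing invalid computations by a small nondeterministic automaton (NFA). The difficulty is that an LMC cannot remember a configuration, so it emits a long valid computation only with doubly exponentially small probability.

We get around this as follows. On each level~$j$, a rarely used component~$R_j$ emits random attempts to prove statements of the form $y=f^{m^j}(x)$. A frequently used component~$H_j$ can emit all faulty attempts but no successful one. Changing~$R_j$ then has a first-order effect on the successful attempts, but only a second-order effect on the distinguishability of the faulty ones, which are drowned out by~$H_j$. So we can repeat exponentially often, until successful attempts are reasonably likely, and use the result on level $j+1$.

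\paragraph{Blocks and batches.}
A \emph{claim} is a pair $\lambda=(x,y)$ of $s$-bit strings, viewed as a string of $2s$ bits. A \emph{test} is a pair $t=(i,b)$ with $1\le i\le2s$ and $b\in\{0,1\}$. The claim~$\lambda$ \emph{passes}~$t$ if $\lambda_i=b$, and \emph{fails}~$t$ otherwise.

There is a single \emph{batch} of level~$-1$, the empty one. For $j\ge0$, a \emph{block} of level~$j$ is a finite sequence of bits and batches of level $j-1$. A \emph{batch} of level~$j$ is a finite sequence of blocks of level~$j$. We write these objects injectively as words, by enclosing every block and every batch in brackets specific to its kind and level. The \emph{skeleton} of a block is the word over $\{0,1,\Box\}$ obtained by replacing each of its batches by~$\Box$. If a block begins with $2s$ bits, they form its claim.

Let $W_0$ consist of the words $x\,f(x)\,z$, where $z$ lists the values of all gates of the circuit on input~$x$. For $j\ge1$ let $W_j$ consist of the words
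\begin{equation}\label{eq-skeleton}
 x_0x_m\quad\langle1\rangle\,x_0x_1\,\Box\quad\langle2\rangle\,x_1x_2\,\Box\quad\cdots\quad\langle m\rangle\,x_{m-1}x_m\,\Box\,,
\end{equation}
where $x_0,\ldots,x_m\in\{0,1\}^s$ are arbitrary, and $\langle i\rangle$ is the $s$-bit representation of~$i$ with the least significant bit first. All words in~$W_j$ have the same length, which we call $2s+L_j$.

\begin{lemma}\label{lem-nfa}
For each $j\ge0$ one can construct in polynomial time an NFA~$\B_j$, over the letters $0,1,\Box$ and a letter~$\Box_t$ for each test~$t$, that accepts exactly
\begin{itemize}
\item[(a)] the words in $\{0,1,\Box\}^*\setminus W_j$, and
\item[(b)] if $j\ge1$, the words $u\,\lambda\,\Box_t\,v$, where $u,v\in\{0,1,\Box\}^*$ and $\lambda$ is a claim that fails~$t$.
\end{itemize}
For $j\ge1$ its size is $s^{O(1)}$.
\end{lemma}
\begin{proof}
For $j=0$ the automaton guesses that the word is not a bit string of the right length, or guesses a gate or output bit that is inconsistent with its at most two inputs.

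Let $j\ge1$. A word is outside~$W_j$ if and only if it has one of the following defects:
\begin{itemize}
\item it is not in $\{0,1\}^{2s}(\{0,1\}^{3s}\Box)^+$;
\item the first counter is not~$1$, or the last counter is not~$m$, or an earlier counter is~$m$;
\item some counter is not the successor of the previous one modulo~$2^s$;
\item two fields that are equal in~\eqref{eq-skeleton} differ in some bit.
\end{itemize}
To verify a defect it suffices to store a position within a field, the offset in the current segment, and a constant number of bits. For~(b) the automaton guesses~$t$ and the start of~$\lambda$, and counts to~$2s$.
\end{proof}

We may assume that $\B_j$ has one initial state and that every state can reach an accepting state. Let $E\ge4s+3$ be a polynomially bounded integer that exceeds the number of transitions of each~$\B_j$. Note that the alphabet of~$\B_j$ has at most $E$ letters.

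\paragraph{The distributions.}
We use the following parameters, for $0\le j\le k$:
\begin{gather*}
 \varepsilon:=2^{-\ell},\qquad \rho:=\frac1{2E}\,,\qquad C:=3E^{4s+1},\qquad p:=\frac{\varepsilon^3}{256\cdot16^s\,(3m)^k}\,,\\
 p_j:=p\ \ (j<k),\qquad p_k:=4/\varepsilon\,,\\
 \theta_0:=4^{-s}(1-3\rho)\rho^{L_0},\qquad\theta_j:=4^{-s}(1-3\rho)\rho^{L_j}p^m\ \ (j\ge1)\,,\\
 \gamma_j:=\theta_jp^2/C\,,\qquad\kappa_j:=\gamma_j\theta_j/p_j\,.
\end{gather*}
All of them have polynomial bit size, and they satisfy
\begin{equation}\label{eq-params}
 \kappa_j\ \le\ p\qquad\text{and}\qquad 3C\gamma_j^2/\kappa_j\ =\ 3p^2p_j\ \le\ \tfrac12\,.
\end{equation}

Write $\Box_*$ for~$\Box$. For each $t$ that is a test or~$*$, we define by induction on~$j$ a distribution $S_{j,t}$ on batches of level~$j$. On level~$-1$ there is no choice. On level $j\ge0$, to \emph{fill} a word means to replace each~$\Box_t$ by an independent sample from $S_{j-1,t}$. This produces a block.
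\begin{itemize}
\item The distribution~$R_j$ chooses $2s$ uniform bits. Then it repeatedly appends one of $0,1,\Box$, each with probability~$\rho$, or stops with probability $1-3\rho$. It fills the resulting word.
\item The distribution~$H_j$ performs a random walk on~$\B_j$. In each state it chooses uniformly among the outgoing transitions and, if the state is accepting, the option to stop. It fills the word that was read. Each accepted word~$v$ is read with probability at least $E^{-|v|-1}$.
\item Let $[w,t]$ be~$1$ if the block~$w$ has a claim that passes the test~$t$, and $0$ otherwise. Define
\[
 G_{j,*}(w):=(1-\gamma_j)H_j(w)+\gamma_jR_j(w)\,,\qquad
 G_{j,t}(w):=(1-\tfrac{\gamma_j}2)H_j(w)+\gamma_jR_j(w)\,[w,t]\,.
\]
These are distributions, as a uniform claim passes~$t$ with probability~$\frac12$.
\item The distribution~$S_{j,t}$ proceeds in rounds. In each round it stops with probability~$\kappa_j$, and otherwise appends an independent block drawn from~$G_{j,t}$.
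\end{itemize}

Each $S_{j,t}$ is generated by a finite-word LMC. For~$H_j$, replace every $\Box_t$-transition of~$\B_j$ by its own copy of the LMC for $S_{j-1,t}$. For~$R_j$, one copy of the LMC for $S_{j-1,*}$ suffices, and conditioning on a test just fixes one bit. Thus level~$0$ has polynomial size, and each further level multiplies the size by $s^{O(1)}$. This gives the running time stated in Proposition~\ref{prop-core}.

\paragraph{Analysis.}
A \emph{witness} of level~$j$ is a block~$w$ with $R_j(w)>0$ and $H_j(w)=0$. A batch \emph{supports} a claim~$\lambda$ if, for each position~$i$, it contains a witness whose claim agrees with~$\lambda$ in position~$i$. We first determine where the distributions vanish.

\begin{lemma}\label{lem-zero}
Let $0\le j\le k$.
\begin{itemize}
\item[(i)] Let $S_{j,*}(\sigma)>0$ and let $t$ be a test. Then $S_{j,t}(\sigma)=0$ if and only if $\sigma$ contains a witness whose claim fails~$t$.
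\item[(ii)] Let $R_j(w)>0$. Then $w$ is a witness if and only if its skeleton is in~$W_j$ and, in case $j\ge1$, its $i$th batch supports $(x_{i-1},x_i)$ for all $1\le i\le m$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider a block~$w$ with $G_{j,*}(w)>0$. If $H_j(w)>0$, then $G_{j,t}(w)>0$. Otherwise $w$ is a witness, and $G_{j,t}(w)>0$ holds exactly if its claim passes~$t$.

(ii) We have $H_j(w)>0$ if and only if $w$ arises with positive probability by filling a word accepted by~$\B_j$. For the words in Lemma~\ref{lem-nfa}(a), this is possible exactly if the skeleton is not in~$W_j$. Suppose that the skeleton is~\eqref{eq-skeleton}. For the words in Lemma~\ref{lem-nfa}(b), it is possible exactly if, for some~$i$, the $i$th batch~$\sigma$ has $S_{j-1,t}(\sigma)>0$ for a test~$t$ that $(x_{i-1},x_i)$ fails. By~(i), this means that $\sigma$ does not support $(x_{i-1},x_i)$.
\end{proof}

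Next we show that, apart from these zeros, a test is almost invisible. For distributions $\mu,\nu$ define
\[
 \chi(\mu,\nu)\ :=\sum_{w:\ \nu(w)>0}\frac{\mu(w)^2}{\nu(w)}\,.
\]
This quantity is multiplicative over independent products, and $\chi(\mu,\mu)=1$.

\begin{lemma}\label{lem-chi}
For $0\le j\le k$ and every test~$t$ we have $\chi(S_{j,*},S_{j,t})\le1+6p^2p_j\le2$.
\end{lemma}
\begin{proof}
We use induction on~$j$. The bound~$2$ holds trivially on level~$-1$.

To each block~$w$ with $R_j(w)>0$ and $H_j(w)>0$, assign an accepted word~$v$ from which $w$ arises with positive probability by filling. Then $|v|\ge2s$. If the batches $\sigma_1,\sigma_2,\ldots$ of~$w$ replace the letters $\Box_{t_1},\Box_{t_2},\ldots$ of~$v$, then
\[
 R_j(w)\ \le\ \rho^{|v|-2s}\prod_iS_{j-1,*}(\sigma_i)\,,\qquad H_j(w)\ \ge\ E^{-|v|-1}\prod_iS_{j-1,t_i}(\sigma_i)\,.
\]
At most one $t_i$ differs from~$*$. So, by the induction hypothesis, the blocks assigned to~$v$ contribute at most $2\rho^{2(|v|-2s)}E^{|v|+1}$ to $\chi(R_j,H_j)$. There are at most $E^{2s+r}$ words~$v$ of length $2s+r$. Hence
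\[
 \chi(R_j,H_j)\ \le\ 2E^{4s+1}\sum_{r\ge0}(\rho E)^{2r}\ \le\ C\,.
\]

Put $\mu:=G_{j,*}$ and $\nu:=G_{j,t}$. If $\nu(w)>0$ and $H_j(w)=0$, then $\mu(w)=\nu(w)$. For all~$w$ we have $\nu(w)\ge H_j(w)/2$ and $(\mu(w)-\nu(w))^2\le\gamma_j^2(R_j(w)^2+H_j(w)^2/4)$. Using $\mu^2/\nu=2\mu-\nu+(\mu-\nu)^2/\nu$, we obtain
\[
 \chi(\mu,\nu)\ \le\ 1+\sum_{w:\ H_j(w)>0}\frac{\gamma_j^2\big(R_j(w)^2+H_j(w)^2/4\big)}{H_j(w)/2}\ \le\ 1+3C\gamma_j^2\,.
\]
Summing over the number of blocks and using~\eqref{eq-params} gives
\[
 \chi(S_{j,*},S_{j,t})\ =\ \sum_{r\ge0}\kappa_j(1-\kappa_j)^r\chi(\mu,\nu)^r\ \le\ \frac1{1-3C\gamma_j^2/\kappa_j}\ \le\ 1+6p^2p_j\,.\qedhere
\]
\end{proof}

Finally we show that almost all witnesses make true claims. Let $\theta_jA_j(x,y)$ be the $R_j$-probability of the witnesses with claim $(x,y)$. This defines a matrix~$A_j$ indexed by $s$-bit strings. For a set~$\Lambda$ of claims put $A_j(\Lambda):=\sum_{\lambda\in\Lambda}A_j(\lambda)$. Let $F$ be the stochastic matrix with $F(x,f(x))=1$, and let $\|\cdot\|$ denote the maximum absolute row sum.

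Put $c_j:=(1-\kappa_j)p_j$. A round of~$S_{j,*}$ stops with probability~$\kappa_j$, and it appends a witness with claim~$\lambda$ with probability $(1-\kappa_j)\gamma_j\theta_jA_j(\lambda)=\kappa_jc_jA_j(\lambda)$. Therefore
\begin{equation}\label{eq-race}
 S_{j,*}(\text{some witness has its claim in }\Lambda)\ =\ \frac{c_jA_j(\Lambda)}{1+c_jA_j(\Lambda)}\,.
\end{equation}

\begin{lemma}\label{lem-rates}
We have $\|A_k-F^{m^k}\|\le\varepsilon^3/(64\cdot2^s)$.
\end{lemma}
\begin{proof}
Put $e_j:=\|A_j-F^{m^j}\|$ and $\beta:=4\cdot8^sp$. Then $(3m)^k\beta=\varepsilon^3/(64\cdot2^s)<1$. We prove $e_j+\beta\le(3m)^j\beta$ by induction on $j\le k$. Lemma~\ref{lem-zero}(ii) gives $A_0=F$, which settles $j=0$.

Let $j<k$, and let $a$ be the sum of all entries of~$A_j$. As $e_j\le1$, each entry is at most~$2$, and $a\le2^{s+1}$. Let $p\,B(\lambda)$ be the $S_{j,*}$-probability that a batch supports~$\lambda$. As in~\eqref{eq-race}, the probability that a batch has a first witness and that its claim is~$\lambda$ equals $c_jA_j(\lambda)/(1+c_ja)$. The probability of two or more witnesses is $(c_ja/(1+c_ja))^2\le(pa)^2$.

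The first of these events implies that $\lambda$ is supported. Conversely, if $\lambda$ is supported, then one of the two events occurs. As $\kappa_j\le p$, it follows that
\[
 A_j(\lambda)\,(1-p-pa)\ \le\ B(\lambda)\ \le\ A_j(\lambda)+pa^2\,.
\]
So $|B(\lambda)-A_j(\lambda)|\le4^{s+1}p$ for all~$\lambda$, and thus $\|B-A_j\|\le\beta$.

Under~$R_{j+1}$, each skeleton in~$W_{j+1}$ has probability $\theta_{j+1}/p^m$, and its $m$ batches are independent samples from~$S_{j,*}$. By Lemma~\ref{lem-zero}(ii), summing over $x_1,\ldots,x_{m-1}$ gives $A_{j+1}=B^m$. Since $\|F^{m^j}\|=1$ and $m(e_j+\beta)\le1$, we obtain
\[
 e_{j+1}\ \le\ (1+e_j+\beta)^m-1\ \le\ 2m(e_j+\beta)\,.
\]
Hence $e_{j+1}+\beta\le3m(e_j+\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-core}]
Let $t$ be the test that the first bit of~$y$ is~$0$, and let $\Lambda$ be the set of claims $(x,y)$ that fail~$t$. Let $\pi_1$ generate $S_{k,*}$ and let $\pi_2$ generate~$S_{k,t}$. Let $\xi$ be the $\pi_1$-probability of the words~$w$ with $\pi_2(w)=0$. By Lemma~\ref{lem-zero}(i) and~\eqref{eq-race},
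\[
 \xi\ =\ \frac{c_kA_k(\Lambda)}{1+c_kA_k(\Lambda)}\,,\qquad\text{where }\ 2/\varepsilon\le c_k\le4/\varepsilon\,.
\]

Suppose that $f^{m^k}(x)$ starts with~$1$ for some~$x$. Then $A_k(\Lambda)\ge\frac12$ by Lemma~\ref{lem-rates}. So $d(\pi_1,\pi_2)\ge\xi\ge1/(1+\varepsilon)\ge1-\varepsilon$.

Suppose that there is no such~$x$. Then $A_k(\Lambda)\le\varepsilon^3/64$ by Lemma~\ref{lem-rates}, so $\xi\le\varepsilon^2/16$. Lemma~\ref{lem-chi} gives $\chi(\pi_1,\pi_2)-1\le24p^2/\varepsilon\le\varepsilon^2/8$. We conclude:
\begin{align*}
 d(\pi_1,\pi_2)\ &\le\ \xi+\sum_{w:\ \pi_2(w)>0}|\pi_1(w)-\pi_2(w)|\\
 &\le\ \xi+\bigg(\sum_{w:\ \pi_2(w)>0}\frac{(\pi_1(w)-\pi_2(w))^2}{\pi_2(w)}\bigg)^{1/2}&&\text{Cauchy--Schwarz}\\
 &=\ \xi+\sqrt{\chi(\pi_1,\pi_2)-1+2\xi}&&\text{definitions of $\chi$ and $\xi$}\\
 &\le\ \varepsilon^2/16+\varepsilon/2\ \le\ \varepsilon\,.&&\qedhere
\end{align*}
\end{proof}

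\subsection{Infinite-Word LMCs}\label{sub-infinite}

\begin{theorem}\label{thm-pspace}
Given an infinite-word LMC, initial distributions $\pi_1,\pi_2$, and $\varepsilon>0$ in binary, a number within~$\varepsilon$ of $d(\pi_1,\pi_2)$ can be computed in PSPACE. Moreover, this problem is polynomial-time equivalent to the same problem for finite-word LMCs.
\end{theorem}

For finite words, long words can be neglected because they are improbable~\cite{K18}. For infinite words we show instead that late letters carry little additional information. Fix an infinite-word LMC $(Q,\Sigma,M)$. Let $n:=|Q|$, let $D$ be a common denominator of the entries of all $M(a)$, and define
\[
 K\ :=\ n^nD^{n^2}\qquad\text{and}\qquad T\ :=\ 2\cdot6^4\,n^{11}K^5\,.
\]
Both numbers have polynomial bit size.

\begin{theorem}\label{thm-rate}
For all initial distributions $\pi_1,\pi_2$ and all $t\ge0$ we have
\[
 0\ \le\ d(\pi_1,\pi_2)-d_t(\pi_1,\pi_2)\ \le\ 2^{-\lfloor t/T\rfloor}\,.
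\]
\end{theorem}

The example from the introduction, with $1/D$ in place of $2^{-100}$, has $d-d_t=(1-1/D)^t$. So the decay cannot be faster than geometric, and $T$ has to be exponential in the input size.

The proof makes the merging of predictions~\cite{BD62,CK14} quantitative. It measures the disagreement of two vectors by their exterior product, as Atar and Zeitouni~\cite{AZ97} do in their study of filter stability. No ergodicity or positivity assumption is needed here.

For $u\in\R^Q$ put $u(w):=uM(w)\one^\top$ and $\|u\|_\omega:=\lim_{t\to\infty}\sum_{w\in\Sigma^t}|u(w)|$. The sums are nondecreasing in~$t$, so $\|\cdot\|_\omega$ is a seminorm with $\|u\|_\omega\le|u|$. We have $\|\pi_1-\pi_2\|_\omega=2d(\pi_1,\pi_2)$. Let $\varphi(u):=(u(v))_{v\in\Sigma^n}$. The next lemma adds a norm bound to the classical equivalence test~\cite{Sch61,Paz71}.

\begin{lemma}\label{lem-lift}
There is a linear map $\Gamma\colon\R^{\Sigma^n}\to\R^Q$ with $|\Gamma(z)|\le K|z|$ for all~$z$, such that for every $u\in\R^Q$ the vector $u':=\Gamma(\varphi(u))$ satisfies $u'(w)=u(w)$ for all $w\in\Sigma^*$. In particular, $\|u\|_\omega\le K|\varphi(u)|$.
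\end{lemma}
\begin{proof}
The spaces spanned by $\{M(w)\one^\top:|w|\le i\}$ grow strictly with~$i$ until they become constant. So the span of all $M(w)\one^\top$ is reached by $i=n$. As $M(w)\one^\top=\sum_aM(wa)\one^\top$, it has a basis $M(v_1)\one^\top,\ldots,M(v_r)\one^\top$ with $v_1,\ldots,v_r\in\Sigma^n$.

Let $U$ be an invertible $r\times r$ submatrix of the matrix with these columns. Its entries are multiples of $D^{-n}$ in $[0,1]$, so $|\det U|\ge D^{-n^2}$. By Cramer's rule, the entries of $U^{-1}$ have absolute value at most $(r-1)!\,D^{n^2}$. Let $\Gamma(z)$ be $(z_{v_1},\ldots,z_{v_r})\,U^{-1}$ on the states that index the rows of~$U$, and~$0$ elsewhere. Then $|\Gamma(z)|\le r!\,D^{n^2}|z|\le K|z|$. Moreover $u'(v_i)=u(v_i)$ for all~$i$, hence $u'(w)=u(w)$ for all~$w$.
\end{proof}

For $x,y\in\R^Q$ define
\[
 \Delta(x,y):=|\varphi(x)\otimes\varphi(y)-\varphi(y)\otimes\varphi(x)|\,,\qquad
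 \Phi_t(x,y):=\sum_{w\in\Sigma^t}\sqrt{\Delta(xM(w),yM(w))}\,.
\]
Suppose that $x,y$ are nonnegative and nonzero, and write $\hat x:=x/|x|$ and $\hat y:=y/|y|$. Then $\varphi(\hat x)$ and $\varphi(\hat y)$ are distributions on~$\Sigma^n$, and
\begin{equation}\label{eq-wedge}
 |\varphi(\hat x)-\varphi(\hat y)|\ \le\ \frac{\Delta(x,y)}{|x|\,|y|}\ \le\ 2\,|\varphi(\hat x)-\varphi(\hat y)|\,.
\end{equation}
The first inequality follows by taking a marginal, and the second from the triangle inequality.

\begin{lemma}\label{lem-contract}
There is $t_0$ with $1\le t_0\le6^4n^{11}K^4$ such that $\Phi_{t_0}(x,y)\le\frac12\sqrt{\Delta(x,y)}$ holds for all $x,y\in\R^Q$.
\end{lemma}
\begin{proof}
First we reduce to pairs of states. Fix a word~$w$ and put
\[
 \Psi(x,y)\ :=\ \varphi(xM(w))\otimes\varphi(yM(w))-\varphi(yM(w))\otimes\varphi(xM(w))\,.
\]
This map is bilinear and antisymmetric. Its value does not change when $x,y$ are replaced by the vectors $x',y'$ from Lemma~\ref{lem-lift}. Thus
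\[
 \Psi(x,y)\ =\ \frac12\sum_{q,r\in Q}(x'_qy'_r-y'_qx'_r)\,\Psi(\delta_q,\delta_r)\,.
\]
The coefficients $x'_qy'_r-y'_qx'_r$ are the entries of $(\Gamma\otimes\Gamma)(\varphi(x)\otimes\varphi(y)-\varphi(y)\otimes\varphi(x))$. Their absolute values therefore sum to at most $K^2\Delta(x,y)$. Take norms and square roots, and sum over $w\in\Sigma^t$. This gives
\begin{equation}\label{eq-pairs}
 \Phi_t(x,y)\ \le\ K\sqrt{\Delta(x,y)}\sum_{q,r\in Q}\Phi_t(\delta_q,\delta_r)\,.
\end{equation}

Now fix states $q,r$. Put $g(w):=\sqrt{\delta_q(w)\,\delta_r(w)}$ and $b_t:=\sum_{w\in\Sigma^t}g(w)\in[0,1]$. For $w$ with $g(w)>0$, let $\mu_w$ and~$\nu_w$ be the conditional distributions of the $n$ letters that follow~$w$, when the chain starts in $q$ and in~$r$, respectively. Words with $g(w)=0$ contribute nothing below and are omitted. By Cauchy--Schwarz, $|\mu_w-\nu_w|^2\le4\sum_v(\sqrt{\mu_w(v)}-\sqrt{\nu_w(v)})^2$. Hence
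\begin{equation}\label{eq-hellinger}
 b_t-b_{t+n}\ =\ \sum_{w\in\Sigma^t}g(w)\Big(1-\sum_{v\in\Sigma^n}\sqrt{\mu_w(v)\nu_w(v)}\Big)\ \ge\ \frac18\sum_{w\in\Sigma^t}g(w)\,|\mu_w-\nu_w|^2\,.
\end{equation}
It follows that
\begin{align*}
 \Phi_t(\delta_q,\delta_r)\ &\le\ \sum_{w\in\Sigma^t}g(w)\sqrt{2\,|\mu_w-\nu_w|}&&\text{by~\eqref{eq-wedge}}\\
 &\le\ \sqrt2\,\Big(\sum_{w\in\Sigma^t}g(w)\,|\mu_w-\nu_w|^2\Big)^{1/4}&&\text{H\"older, and }b_t\le1\\
 &\le\ 3\,(b_t-b_{t+n})^{1/4}&&\text{by~\eqref{eq-hellinger}.}
\end{align*}

Let $J:=n^2(6Kn^2)^4$. The differences $b_t-b_{t+n}$ are nonnegative. Summed over all pairs $q,r$ and all $t\in\{n,2n,\ldots,Jn\}$, they amount to at most~$n^2$. So for some $t_0$ in this set, $b_{t_0}-b_{t_0+n}\le(6Kn^2)^{-4}$ holds for all pairs simultaneously. Then $\Phi_{t_0}(\delta_q,\delta_r)\le1/(2Kn^2)$ for all $q,r$, and \eqref{eq-pairs} completes the proof.
\end{proof}

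\begin{proof}[Proof of Theorem~\ref{thm-rate}]
Write $d$ and $d_t$ for the distances of $\pi_1,\pi_2$. Let $x,y$ be nonnegative vectors with $|x|\ge|y|>0$. By Lemma~\ref{lem-lift} and~\eqref{eq-wedge},
\[
 \|\hat x-\hat y\|_\omega\ \le\ \min\Big\{2,\ \frac{K\Delta(x,y)}{|x|\,|y|}\Big\}\ \le\ \sqrt{\frac{2K\Delta(x,y)}{|x|\,|y|}}\,.
\]
We have $x-y=(|x|-|y|)\,\hat x+|y|\,(\hat x-\hat y)$ and $|y|\le\sqrt{|x|\,|y|}$. Hence
\[
 \|x-y\|_\omega\ \le\ \big||x|-|y|\big|+\sqrt{2K\Delta(x,y)}\,.
\]
This inequality is symmetric in $x$ and~$y$, and it also holds if one of them is zero. Apply it to $x=\pi_1M(w)$ and $y=\pi_2M(w)$, and sum over $w\in\Sigma^t$. This yields
\[
 2d\ \le\ 2d_t+\sqrt{2K}\,\Phi_t(\pi_1,\pi_2)\,.
\]
Since $\Delta(\pi_1,\pi_2)\le2$, iterating Lemma~\ref{lem-contract} gives $\Phi_{jt_0}(\pi_1,\pi_2)\le2^{-j}\sqrt2$. So $d-d_{jt_0}\le2^{-j}\sqrt K$ for all~$j$.

Let $i:=\lfloor t/T\rfloor$. The case $i=0$ is trivial. Otherwise $t\ge2Ki\,t_0$, and monotonicity of~$d_t$ gives $d-d_t\le2^{-2Ki}\sqrt K\le2^{-i}$.
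\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pspace}]
We may assume $\varepsilon\le1$. Put $t:=T\lceil\log_2(4/\varepsilon)\rceil$ and $\gamma:=\varepsilon/(4t)$. Both can be computed in polynomial time. Consider the finite-word LMC $(Q,\Sigma,(1-\gamma)M,\gamma\one)$. In it, the distance of $\pi_1$ and~$\pi_2$ is $d'=\sum_{i\ge0}\gamma(1-\gamma)^id_i$. By Theorem~\ref{thm-rate},
\[
 d\ \ge\ d'\ \ge\ (1-\gamma)^td_t\ \ge\ d_t-\gamma t\ \ge\ d-\varepsilon/2\,.
\]
So it suffices to approximate~$d'$ within~$\varepsilon/2$. Kiefer \cite[Section~4.3]{K18} proved that the distance in a finite-word LMC can be approximated in PSPACE within any additive error given in binary. The converse reduction was given in Section~\ref{sec-prelim}.
\end{proof}

\section{Open Problems}

The exact complexity of approximation remains open, although by Theorem~\ref{thm-pspace} it is the same for finite and infinite words. With the error given in binary, the problem is in PSPACE and is hard both for \#P and for $\mathrm{DSPACE}(\log^2n/\log\log n)$. Proposition~\ref{prop-core} does not yield PSPACE-hardness. That would require polynomially many levels, whereas each level multiplies the number of states by $s^{O(1)}$. We do not know whether this cost can be avoided.

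The chains in the proof of Theorem~\ref{thm-threshold} rely on hidden states. We do not know whether the threshold-distance problems are decidable for deterministic LMCs, in which the current state and the emitted letter determine the next state.

\begin{thebibliography}{99}
\bibitem{AZ97} R.~Atar and O.~Zeitouni. Lyapunov exponents for finite state nonlinear filtering. \emph{SIAM J. Control Optim.}, 35(1), 1997.
\bibitem{BCFM26} A.~Bhattacharyya, G.~Cormode, Y.~Fu, and K.~S.~Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.
\bibitem{BGM23} A.~Bhattacharyya, S.~Gayen, K.~S.~Meel, D.~Myrisiotis, A.~Pavan, and N.~V.~Vinodchandran. On approximating total variation distance. In \emph{IJCAI}, 2023.
\bibitem{BD62} D.~Blackwell and L.~Dubins. Merging of opinions with increasing information. \emph{Ann. Math. Statist.}, 33(3), 1962.
\bibitem{CK14} T.~Chen and S.~Kiefer. On the total variation distance of labelled Markov chains. In \emph{CSL-LICS}, 2014. arXiv:1405.2852.
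\bibitem{CKMP} D.~Chistikov, S.~Kiefer, A.~S.~Murawski, and D.~Purser. The big-O problem. arXiv:2007.07694.
\bibitem{CMR07} C.~Cortes, M.~Mohri, and A.~Rastogi. $L_p$ distance and equivalence of probabilistic automata. \emph{Int. J. Found. Comput. Sci.}, 18(4), 2007.
\bibitem{DK22} O.~Darwin and S.~Kiefer. On the sequential probability ratio test in hidden Markov models. In \emph{CONCUR}, 2022. arXiv:2207.14088.
\bibitem{FGJW23} W.~Feng, H.~Guo, M.~Jerrum, and J.~Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. \emph{TheoretiCS}, 2, 2023.
\bibitem{FLL24} W.~Feng, L.~Liu, and T.~Liu. On deterministically approximating total variation distance. In \emph{SODA}, 2024.
\bibitem{K18} S.~Kiefer. On computing the total variation distance of hidden Markov models. In \emph{ICALP}, LIPIcs 107, pages 130:1--130:13, 2018. arXiv:1804.06170.
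\bibitem{LP02} R.~B.~Lyngs{\o} and C.~N.~S.~Pedersen. The consensus string problem and the complexity of comparing hidden Markov models. \emph{J. Comput. Syst. Sci.}, 65(3), 2002.
\bibitem{MS72} A.~R.~Meyer and L.~J.~Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{SWAT}, 1972.
\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem{Rabin63} M.~O.~Rabin. Probabilistic automata. \emph{Information and Control}, 6(3), 1963.
\bibitem{Rote24} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.
\bibitem{Sav70} W.~J.~Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 4(2), 1970.
\bibitem{Sch61} M.-P.~Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control}, 4, 1961.
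\end{thebibliography}

\end{document}
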